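\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\bir}{\simeq_{\mathrm{bir}}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\spec}{Spec}
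\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\FML}{FML}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Affine models of $Y\times\PP^2$ with trivial FML invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14E08, 14M20.\\
\mbox{\hspace{11pt}}{\it Key words}: $\GA$-action, Makar-Limanov invariant, flexible variety, conic bundle, unramified cohomology}

\begin{abstract}
By a theorem of Liendo, the birational classes of affine varieties of dimension at least 2 with trivial Makar-Limanov invariant are those of the products $Y\times\PP^2$. We construct, for every $Y$, an affine model of $Y\times\PP^2$ with trivial Makar-Limanov invariant whose $\GA$-actions also move $Y$ along all of its fibrations in conics, quadrics, Severi--Brauer varieties and torsors under tori. If these fibrations connect $Y$, then the field Makar-Limanov (FML) invariant of the model is trivial.

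We then determine the optimal form of Liendo's theorem for the FML invariant. Every complex affine $n$-fold with trivial FML invariant is rational if $n\leq 4$, while for every $n\geq5$ there is one which is not birational to any product $W\times\PP^3$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how large a projective space must split off, birationally, from an affine variety whose $\GA$-actions generate a group with an open orbit. We start with the terminology.

Let $X=\spec A$ be an affine variety over an algebraically closed field $\KK$ of characteristic 0. The $\GA$-actions on $X$ correspond to the locally nilpotent derivations (LNDs) of $A$. The regular functions fixed by all these actions form the Makar-Limanov invariant $\ML(X)$, and the rational functions fixed by them form the invariant $\FML(X)$. Each of the two is called trivial when it equals $\KK$.

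Liendo \cite{Lie10} found that an affine variety of dimension at least 2 with trivial ML invariant is birational to a product $Y\times\PP^2$, and that every $Y$ occurs; for the first assertion see also Daigle \cite{Dai20}. The $\GA$-actions used in Liendo's construction fix the whole field $\KK(Y)$. He introduced the FML invariant in order to exclude such examples, and conjectured that its triviality forces $X$ to be rational.

It is now known that $\FML(X)=\KK$ implies unirationality \cite{AFKKZ13}, but not rationality: Popov \cite{Pop11,Pop13} gave counterexamples such as quotients of $\SL_n$ by finite subgroups. A Borel subgroup acts on such a quotient with finite stabilizers, so a large projective space still splits off from it. In the converse direction, Bogomolov, Karzhemanov and Kuyumzhiyan \cite[\S\S 2--3]{BKK13} showed that if $Y$ has enough rulings, or enough fibrations in Severi--Brauer varieties, then some $Y\times\PP^N$ has a model on which the $\GA$-actions generate an infinitely transitive group. The number $N$ in their construction grows with the dimension of $Y$.

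In Theorem \ref{main} we strengthen the existence part of Liendo's theorem. \emph{For every $Y$ there is a normal affine variety $X\bir Y\times\PP^2$ with $\ML(X)=\KK$ and $\FML(X)\subseteq\Lambda(Y)$.} Here $\Lambda(Y)$ is a canonical subfield of $\KK(Y)$. Its elements are constant along every rational fibration of $Y$ in conics, quadrics, Severi--Brauer varieties or torsors under tori. These fibrations need not have sections, and $Y$ need not be ruled. Thus, whenever they connect $Y$, one can take $N=2$, whatever the dimensions of $Y$ and of the fibers.

Theorem \ref{optimal} gives the consequence for the other part of Liendo's theorem, provided that $\KK\neq\overline\QQ$. \emph{For every $n\geq5$ there is a normal affine $n$-fold with trivial FML invariant which is not birational to any $W\times\PP^3$.} It is not even stably birational to a variety of dimension less than $n-2$. In dimension at most 4, a trivial FML invariant does imply rationality, by \cite{Lie10,AFKKZ13}. So the optimal exponent is now known in all dimensions. We do not obtain a full description of the varieties $Y$ that occur; see Question \ref{question}.

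Our models are built from a chain of equations $x_{j-1}x_{j+1}=P_j(x_j)$. Such chains are familiar from affine surfaces with two $\AF^1$-fibrations (see e.g., \cite{BlDu11}) and from cluster algebras of rank 2 \cite{FoZe02}. The new feature is that at the $j$-th step we also change the field of coefficients, by a birational transformation of $Y$ depending on $x_j$. The examples for Theorem \ref{optimal} are conic bundles modelled on those of Schreieder \cite{Sch19}. To bound the dimension in their stable birational class we use a theorem of de Fernex, Koll\'ar and Xu \cite{dFKX17}.

Section 1 collects the facts we use on LNDs and on unramified cohomology. In Section 2 we define the field $\Lambda(Y)$, and in Section 3 we construct the affine models. Section 4 is devoted to the conic bundles. The optimal exponent is obtained in Section 5.

All varieties are irreducible. They are defined over $\KK$ unless another field is named.

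\section{Preliminaries}

\subsection{Locally nilpotent derivations}

Let $X=\spec A$ be an affine variety and let $K=\fract A$. For an LND $\partial\neq0$ on $A$ we write $K_\partial=\fract(\ker\partial)$. There is an element $s\in A$, transcendental over $K_\partial$, such that $A\subseteq K_\partial[s]$. Moreover, $\ker\partial=A\cap K_\partial$; see \cite[Ch. 1]{Fre06}. By definition,
$$\ML(X)=\bigcap_\partial\ker\partial\qquad\mbox{and}\qquad\FML(X)=\bigcap_\partial K_\partial\,,$$
so that $\ML(X)=A\cap\FML(X)$. We will produce LNDs by means of the following standard observation.

\begin{lemma}\label{make-LND}
Let $A'\subseteq A$ be a subalgebra with field of fractions $K'$. Suppose that $A\subseteq K'[s]$ for some $s\in A$ transcendental over $K'$. Then $K'=K_\partial$ for some LND $\partial$ on $A$.
\end{lemma}

\begin{proof}
Every element of $K'[s]$ is carried into $A$ by multiplication by a non-zero element of $A'$. As $A$ is finitely generated, $a\cdot d/ds$ preserves $A$ for some non-zero $a\in A'$. This derivation is locally nilpotent, and its kernel lies between $A'$ and $K'$.
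\end{proof}

The next theorem is the first half of Liendo's characterization. The argument in \cite{Lie10} uses that $K$ has transcendence degree 2 over $K_\partial\cap K_{\partial'}$, which can fail already for $X=\SL_2$. We therefore recall the proof of Daigle \cite{Dai20}.

\begin{theorem}[\cite{Lie10,Dai20}]\label{liendo}
If $n=\dim X\geq2$ and $\ML(X)=\KK$, then $X\bir Y\times\PP^2$ for some variety $Y$.
\end{theorem}

\begin{proof}
There are non-zero LNDs $\partial,\partial'$ with $\ker\partial'\not\subseteq\ker\partial$. Write $A\subseteq K_\partial[s]$ as above. The valuation $-\deg_s$ of $K$ has residue field $K_\partial$. Its restriction to $K_{\partial'}$ is non-trivial, and so has a residue field $\kappa$ of transcendence degree at most $n-2$ over $\KK$. Hence $K_\partial$ is transcendental over $\kappa$. Since $K$ is a simple transcendental extension of $K_{\partial'}$, the ruled residue theorem \cite{Ohm83} shows that $K_\partial$ is a simple transcendental extension of a finite extension of $\kappa$. The assertion follows from $K=K_\partial(s)$.
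\end{proof}

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 2.2]{AFKKZ13}}]\label{afkkz}
If $\dim X\geq2$ and $\FML(X)=\KK$, then $X$ is unirational. Furthermore, the group generated by the $\GA$-actions on $X$ has an open orbit and acts on it infinitely transitively.
\end{theorem}

\subsection{Unramified cohomology}\label{unram}

For a field $F$ containing $\overline\QQ$ we write $H^d(F)=H^d(F,\ZZ/2)$. By \cite{Voe03} this is the $d$-th Milnor $K$-group of $F$ modulo 2. Thus it is generated by the symbols $(f_1,\ldots,f_d)$ with $f_i\in F^*$. These are multilinear and symmetric, and $(f,1-f)=(f,f)=0$. If $F$ has transcendence degree less than $d$ over an algebraically closed field, then $H^d(F)=0$.

A discrete valuation of $F$ with residue field $\kappa$ of characteristic 0 defines a residue map $H^d(F)\rightarrow H^{d-1}(\kappa)$, which factors through the completion. If $F$ is finitely generated over a field $F_0$, we let $H^d_\nr(F/F_0)$ be the group of classes with zero residue at every discrete valuation trivial on $F_0$. We need two facts, see \cite{CTO89} and \cite[\S 4.1]{CT95}.
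\begin{enumerate}[(i)]
\item A class is unramified as soon as its residues vanish at all prime divisors of one smooth projective model of $F$ over $F_0$.
\item For a variable $s$, the map $H^d_\nr(F/F_0)\rightarrow H^d_\nr(F(s)/F_0)$ is an isomorphism.
\end{enumerate}

\section{Loops of birational transformations}

We fix a variety $Y$ with function field $L$, and a variable $x$. A $\KK(x)$-automorphism of $L(x)$ is a family of birational transformations of $Y$ parametrized by $x$.

\begin{definition}\label{loop}
An \emph{affine loop} on $Y$ is a $\KK(x)$-automorphism $\varphi$ of $L(x)$ satisfying the following conditions.
\begin{enumerate}[(a)]
\item For every $b\in L$, the function $\varphi(b)\in L(x)$ is regular at $x=0$ and at $x=\infty$, and takes the value $b$ at both points.
\item The ring $L[x]\cap\varphi(L)[x]$ has field of fractions $L(x)$.
\end{enumerate}
We let $L^\varphi=\{b\in L\mid\varphi(b)=b\}$, and we define $\Lambda(Y)$ as the intersection of the fields $L^\varphi$ over all affine loops $\varphi$.
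\end{definition}

The identity is an affine loop. Condition (a) means that $\varphi$ preserves the valuations of $L(x)$ at $0$ and $\infty$ and acts trivially on their residue fields. It follows that the inverse of an affine loop is again an affine loop.

\begin{lemma}\label{finite}
There are affine loops $\varphi_1,\ldots,\varphi_m$, with $m\geq1$, such that $\Lambda(Y)=L^{\varphi_1}\cap\cdots\cap L^{\varphi_m}$.
\end{lemma}

\begin{proof}
If $b\in L$ is algebraic over $L^\varphi$, then so is $\varphi(b)$. Hence $\varphi(b)\in L$, and $\varphi(b)=b$ by (a). So the fields $L^\varphi$ and their intersections are algebraically closed in $L$. The transcendence degree drops at each step of a strictly decreasing chain of such fields.
\end{proof}

Affine loops arise from tori over subfields of $L$. It is essential for us that these tori need not be split.

\begin{proposition}\label{torus}
Let $\KK\subseteq F\subseteq L$ be a subfield such that $L$ is the function field of a torsor under an $F$-torus. Then $\Lambda(Y)\subseteq F$.
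\end{proposition}

\begin{proof}
Let $T$ be the torus and $\spec B$ the torsor. There is a finite \'etale $F$-algebra $S$ and a surjective homomorphism from the Weil restriction $\mathrm{R}_{S/F}\GM$ onto $T$. For $e\in S$, the element
$$1+\frac{ex}{1+x^2}$$
is a unit of $S[x,1/\delta]$ for some non-zero $\delta\in F[x]$. Its image $\tau_e\in T(F[x,1/\delta])$ is regular at $0$ and $\infty$, with value 1 at both points. Translation by $\tau_e$ is an $F[x,1/\delta]$-automorphism of $B[x,1/\delta]$. It extends to an automorphism $\varphi_e$ of $L(x)$ satisfying (a).

We have $B[x,1/\delta]=\varphi_e(B)[x,1/\delta]$. So, for $b\in B$ and $N$ large, $\delta^Nb$ belongs to $B[x]\cap\varphi_e(B)[x]$. This ring also contains $x$ and $\delta$, and (b) follows.

The derivative of $\varphi_e(b)$ at $x=0$ is $\theta_e(b)$, where $\theta_e$ is the vector field on the torsor given by the image of $e$ in the Lie algebra of $T$. These vector fields span the $L$-vector space of $F$-derivations of $L$. Hence an element of $L$ fixed by all $\varphi_e$ is algebraic over $F$. It lies in $F$ because the torsor is geometrically integral.
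\end{proof}

A smooth conic over $F$ is birational to a curve $y^2-az^2=b$ with $a,b\in F^*$, and this curve is a torsor under the torus $y^2-az^2=1$. So Proposition \ref{torus} applies to every conic bundle. More generally, we have the following.

\begin{corollary}\label{group}
Let $Y\dashrightarrow Z$ be a dominant rational map whose generic fiber is birational to a homogeneous space under a connected reductive group over $\KK(Z)$, for instance a smooth quadric of positive dimension or a Severi--Brauer variety. Then $\Lambda(Y)\subseteq\KK(Z)$.
\end{corollary}

\begin{proof}
The group is generated by its maximal tori $T$ defined over $\KK(Z)$, see \cite[\S 18]{Bor91}. Therefore $\KK(Z)$ is the intersection of the fields $L^T$. By Rosenlicht's theorem on rational quotients, $L$ is the function field of a homogeneous space under $T$ over $L^T$, that is, of a torsor under a quotient torus. Proposition \ref{torus} gives $\Lambda(Y)\subseteq L^T$.
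\end{proof}

\begin{example}\label{examples}
Let $Y$ be a double cover of $\PP^{d_1}\times\cdots\times\PP^{d_r}$ branched along a smooth divisor of multidegree $(2,\ldots,2)$. Forgetting any one factor gives a fibration in quadrics, and so $\Lambda(Y)=\KK$.

Next let $Y$ be a smooth cubic hypersurface of dimension at least 3, and let $f\in\Lambda(Y)$. The projection from any line of $Y$ is a conic bundle, so $f$ is constant on its general fibers. A general $\PP^3$ cuts out a smooth cubic surface on $Y$, and two skew lines on this surface give two different pencils of conics. Hence $f$ is constant on the surface. As two general points of $Y$ lie on such a surface, we again obtain $\Lambda(Y)=\KK$.
\end{example}

\section{Affine models of $Y\times\PP^2$}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
For every variety $Y$ there is a normal affine variety $X\bir Y\times\PP^2$ with two LNDs $\partial$ and $\partial'$ such that
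$$\ker\partial\cap\ker\partial'=\KK\qquad\mbox{and}\qquad K_\partial\cap K_{\partial'}=\Lambda(Y)\,.$$
In particular, $\ML(X)=\KK$ and $\FML(X)\subseteq\Lambda(Y)$.
\end{theorem}

We first describe the construction, and then prove the theorem by means of three lemmas. Let $L=\KK(Y)$ and let $\varphi_1,\ldots,\varphi_m$ be as in Lemma \ref{finite}.

By Definition \ref{loop} (b), for each $j$ there is a finitely generated $\KK$-algebra $B_j\subseteq L[x]\cap\varphi_j(L)[x]$ with field of fractions $L(x)$. Both $B_j$ and $\varphi_j^{-1}(B_j)$ are contained in $L[x]$. So we can choose a finite dimensional $\KK$-subspace $E\subseteq L$, containing 1 and generating the field $L$, such that
$$B_j\subseteq\KK[E][x]\quad\mbox{and}\quad\varphi_j^{-1}(B_j)\subseteq\KK[E][x],\quad\mbox{for all }j\,.$$
Then we choose non-zero elements $Q_j\in B_j$ with $Q_jE\subseteq B_j$ and $Q_j\varphi_j(E)\subseteq B_j$.

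Let $C=\KK[xE]\subseteq L[x]$. Any element of $\KK[E][x]$, multiplied by a large power of $x$, lies in $C$. Hence for $N$ large the elements $P_j=x^NQ_j$ and $P_j^*=\varphi_j^{-1}(P_j)$ satisfy
\begin{equation}\label{eq-P}
P_j\cdot\varphi_j(E)\subseteq x^2C\qquad\mbox{and}\qquad P_j^*\cdot\varphi_j^{-1}(E)\subseteq x^2C\,.
\end{equation}
In particular, $P_j$ and $P_j^*$ belong to $x^2L[x]$.

Let $K=L(x_0,x_1)$, where $x_0$ and $x_1$ are variables. We define recursively embeddings $\iota_j:L\rightarrow K$ with images $L_j$, and elements $x_{j+1}\in K$, such that
\begin{equation}\label{eq-K}
K=L_j(x_j,x_{j+1}),\qquad 0\leq j\leq m\,.
\end{equation}
The map $\iota_0$ is the inclusion. For $1\leq j\leq m$, we let $\epsilon_j:L(x)\rightarrow K$ be the extension of $\iota_{j-1}$ sending $x$ to $x_j$, and we put
$$\iota_j=\epsilon_j\circ\varphi_j|_L\qquad\mbox{and}\qquad x_{j+1}=\frac{\epsilon_j(P_j)}{x_{j-1}}\,.$$
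The image of $\epsilon_j$ is $L_{j-1}(x_j)=L_j(x_j)$, so \eqref{eq-K} passes from $j-1$ to $j$. A count of transcendence degrees shows that $x_j$ and $x_{j+1}$ are algebraically independent over $L_j$.

\begin{remark}\label{symmetry}
The construction can be read backwards. The extension of $\iota_j$ sending $x$ to $x_j$ is $\epsilon_j^*=\epsilon_j\circ\varphi_j$, and we have $\iota_{j-1}=\epsilon_j^*\circ\varphi_j^{-1}|_L$ and $x_{j-1}=\epsilon_j^*(P_j^*)/x_{j+1}$. Thus the sequences $\iota_m,\ldots,\iota_0$ and $x_{m+1},\ldots,x_0$ arise by the same rule from the loops $\varphi_j^{-1}$ and the polynomials $P_j^*$. Since \eqref{eq-P} is symmetric, the next two lemmas also apply to the reversed sequences.
\end{remark}

To the two ends of the chain we attach the fields and polynomial rings
$$K'=L_0(x_0),\quad R'=K'[x_1]\qquad\mbox{and}\qquad K''=L_m(x_{m+1}),\quad R''=K''[x_m]\,.$$
Both $R'$ and $R''$ have field of fractions $K$.

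\begin{lemma}\label{regular}
The ring $R'\cap R''$ contains $x_0\iota_0(E)$, $x_{m+1}\iota_m(E)$, and all the $x_j$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{eq-ind}
x_j\in R'\quad\mbox{and}\quad x_{j+1}\iota_j(E)\subseteq x_jR',\qquad 1\leq j\leq m\,.
\end{equation}
For $j=1$, the element $x_0$ is invertible in $R'$, and \eqref{eq-P} gives
$$x_2\iota_1(E)=x_0^{-1}\epsilon_1\big(P_1\varphi_1(E)\big)\subseteq x_0^{-1}x_1^2L_0[x_1]\subseteq x_1R'\,.$$

Suppose that \eqref{eq-ind} holds for some $j<m$. Since $1\in E$, both $x_{j+1}/x_j$ and $x_{j+1}$ lie in $R'$. Moreover, $\epsilon_{j+1}(C)=\KK[x_{j+1}\iota_j(E)]\subseteq R'$. Using \eqref{eq-P} again we obtain
$$x_{j+2}\iota_{j+1}(E)=x_j^{-1}\epsilon_{j+1}\big(P_{j+1}\varphi_{j+1}(E)\big)\subseteq x_j^{-1}x_{j+1}^2R'\subseteq x_{j+1}R'\,.$$
This proves \eqref{eq-ind}. As $x_0\iota_0(E)\subseteq K'$, all the listed elements belong to $R'$. By Remark \ref{symmetry} they belong to $R''$ as well.
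\end{proof}

To compute $K'\cap K''$ we follow valuations along the chain.

\begin{lemma}\label{valuation}
Let $0\leq j\leq m$, and let $w$ be a real valuation of $K$, trivial on $L_j$, with $w(x_{j+1})\neq0$ and $0\leq w(x_j)/w(x_{j+1})<1$. Then for $j\leq i\leq m$ the following hold.
\begin{enumerate}[(i)]
\item $w$ is trivial on $L_i$, and $\iota_i(b)$ has the same residue as $\iota_j(b)$ for all $b\in L$.
\item $w(x_{i+1})$ is non-zero and has the sign of $w(x_{j+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $j<m$. The valuation $w\circ\epsilon_{j+1}$ of $L(x)$ is trivial on $L$ and non-zero on $x$. So it is a positive multiple of the valuation at $0$ or of the one at $\infty$. Definition \ref{loop} (a) now gives (i) for $i=j+1$. Furthermore, $w(\epsilon_{j+1}(P_{j+1}))=a\cdot w(x_{j+1})$, where $a\geq2$ is either the order at 0 or the degree of $P_{j+1}$. Hence
$$\frac{w(x_{j+2})}{w(x_{j+1})}=a-\frac{w(x_j)}{w(x_{j+1})}>1\,.$$
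This gives (ii) for $i=j+1$, and shows that the hypothesis holds with $j+1$ in place of $j$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{intersection}
We have $K'\cap K''=\Lambda(Y)$.
\end{lemma}

\begin{proof}
If $b\in\Lambda(Y)$, then $b=\iota_0(b)=\cdots=\iota_m(b)$, and so $b\in K'\cap K''$.

For $0\leq j\leq m$, let $w_j$ be the valuation $-\deg_{x_{j+1}}$ of $K=L_j(x_j)(x_{j+1})$. It is trivial on $L_j(x_j)$, and we identify its residue field with $L_j(x_j)$. By Lemma \ref{valuation}, its restriction to $K''$ is a positive multiple of the valuation at $x_{m+1}=\infty$.

Let $f\in K'\cap K''$ be non-zero. Since $w_0$ is trivial on $K'$, we have $w_0(f)=0$. Therefore:
\begin{equation}\label{eq-unit}
\mbox{as an element of $L_m(x_{m+1})$, $f$ has a finite non-zero value at $x_{m+1}=\infty$.}
\end{equation}
Write this value as $\iota_m(b)$, with $b\in L$.

Now fix $j$ with $1\leq j\leq m$. By \eqref{eq-unit} and Lemma \ref{valuation}, $w_j(f)=0$ and the residue of $f$ is $\iota_j(b)$. On the other hand, $w_j$ is trivial on $L_{j-1}(x_j)=L_j(x_j)$, and $w_j(x_{j-1})=1$. We apply Lemma \ref{valuation} to the reversed sequences. It shows that the restriction of $w_j$ to $K'$ is a positive multiple of the valuation at $x_0=0$, and that the residues of the elements of $L_0$ lie in $L_{j-1}$. As $f\in K'$, the residue of $f$ is therefore $\iota_{j-1}(b')$ for some $b'\in L$.

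The equality $\iota_j(b)=\iota_{j-1}(b')$ means that $\varphi_j(b)=b'$, and evaluating at $x=0$ we find $b'=b$. This holds for all $j$, so $b\in\Lambda(Y)$. Then $f-b$ is an element of $K'\cap K''$ vanishing at $x_{m+1}=\infty$. Since \eqref{eq-unit} holds for every non-zero element of $K'\cap K''$, we conclude that $f=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finitely generated algebra
$$A_0=\KK\big[x_0\iota_0(E),\,x_1,\,x_m,\,x_{m+1}\iota_m(E)\big]$$
has field of fractions $K=L(x_0,x_1)$. Let $A$ be its normalization and let $X=\spec A$, so that $X\bir Y\times\PP^2$. The rings $R'$ and $R''$ are integrally closed in $K$. Hence $A\subseteq R'\cap R''$ by Lemma \ref{regular}.

The subalgebras $\KK[x_0\iota_0(E)]$ and $\KK[x_{m+1}\iota_m(E)]$ of $A$ have fields of fractions $K'$ and $K''$. Lemma \ref{make-LND}, with $s=x_1$ and $s=x_m$ respectively, provides LNDs $\partial$ and $\partial'$ on $A$ with $K_\partial=K'$ and $K_{\partial'}=K''$. By Lemma \ref{intersection}, $K_\partial\cap K_{\partial'}=\Lambda(Y)$.

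It remains to check that $A\cap L=\KK$. Let $w$ be the monomial valuation of $L(x_0,x_1)$ over $L$ with $w(x_0)=1$ and $w(x_1)=2$. By Lemma \ref{valuation}, $w$ is positive on all the generators of $A_0$ listed above. So the residues of the elements of $A_0$ lie in $\KK$. The same is true for $A$, because $A$ is integral over $A_0$ and $\KK$ is algebraically closed. Since $L$ injects into the residue field of $w$, we obtain $A\cap L=\KK$.
\end{proof}

Together with Corollary \ref{group}, this yields the following.

\begin{corollary}\label{flexible}
Let $Y\dashrightarrow Z_i$ be rational fibrations as in Corollary \ref{group}, for instance conic bundles. If $\bigcap_i\KK(Z_i)=\KK$, then $Y\times\PP^2$ is birational to a normal affine variety with trivial FML invariant.
\end{corollary}

In particular, this applies to all the varieties of Example \ref{examples}.

\section{Conic bundles of minimal dimension in their stable class}

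We now look for varieties $Y$ with $\Lambda(Y)=\KK$ that are not stably birational to any variety of smaller dimension. In this section $\KK\neq\overline\QQ$. Choosing a transcendence basis of $\KK$ over $\QQ$, we write $\KK$ as an algebraic closure of $\KK_0(t)$, where $\KK_0$ is algebraically closed and $t$ is transcendental over $\KK_0$.

We fix $d\geq2$ and variables $u=(u_1,\ldots,u_d)$. Let $L$ be the function field of the conic over $\KK(u)$ given by
\begin{equation}\label{eq-conic}
y^2-u_1z^2=1-g,\qquad\mbox{where}\quad g=t\prod_{i=1}^d\frac{(1+u_i)^2}{u_i}\,.
\end{equation}
Let $Y_d$ be a variety of dimension $d+1$ with $\KK(Y_d)=L$. It is unirational, since $L(\sqrt{u_1})$ is a rational field. Note that $g$ equals $u_1\cdots u_d$ up to a square in $\KK(u)$.

\begin{lemma}\label{connected}
We have $\Lambda(Y_d)=\KK$.
\end{lemma}

\begin{proof}
Proposition \ref{torus} gives $\Lambda(Y_d)\subseteq\KK(u)$. The relation $(1-g,g)=0$ shows that $(1-g,u_1)=(1-g,u_2\cdots u_d)$ in $H^2(\KK(u))$, and conics with the same quaternion symbol are isomorphic. Fix $i$, and let $c$ be the one of the two monomials $u_1$ and $u_2\cdots u_d$ that is divisible by $u_i$. Then $L=\KK(u)(y',z')$ with $y'^2-cz'^2=1-g$. Multiplying by $u_i$ we obtain
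$$\frac{c}{u_i}\,(u_iz')^2=(y'^2-1)u_i+a(1+u_i)^2,\qquad\mbox{where}\quad a=t\prod_{j\neq i}\frac{(1+u_j)^2}{u_j}\,.$$
In the coordinates $u_i$ and $u_iz'$, this is a conic over $F_i=\KK(y',u_j\mid j\neq i)$. It is smooth, because the right-hand side has discriminant $(y'^2-1)(y'^2-1+4a)\neq0$. So $\Lambda(Y_d)\subseteq F_i$.

The elements $u_1,\ldots,u_d,y'$ are algebraically independent. Hence $\Lambda(Y_d)$ is contained in $\KK(u)\cap F_i=\KK(u_j\mid j\neq i)$ for every $i$, and the lemma follows.
\end{proof}

The next argument follows the method of \cite{CTO89,Sch19}.

\begin{lemma}\label{alpha}
The symbol $\alpha=(u_1,\ldots,u_d)$ belongs to $H^d_\nr(L/\KK)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a discrete valuation of $L$ trivial on $\KK$, and let $I=\{i\mid\mu(u_i)\neq0\}$. If $I$ is empty, then $\alpha$ has zero residue. So assume $I\neq\emptyset$, and for $j\notin I$ let $\bar u_j$ be the image of $u_j$ in the residue field. The residue of $\alpha$ is a multiple of the symbol $(\bar u_j)_{j\notin I}$. If the $\bar u_j$ are algebraically dependent over $\KK$, this symbol already vanishes in the field they generate, by Section \ref{unram}.

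Suppose that they are independent. Then $\mu(1+u_j)=0$ for $j\notin I$, and so $\mu(g)=-\sum_{i\in I}|\mu(u_i)|<0$. In the completion of $L$, the element $1-g=-g(1-g^{-1})$ therefore equals $u_1\cdots u_d$ up to a square. By \eqref{eq-conic} we have $(u_1,1-g)=0$ in $H^2(L)$. Hence
$$\alpha=(u_1,\,u_1\cdots u_d,\,u_3,\ldots,u_d)$$
vanishes in the completion, and its residue is zero.
\end{proof}

We detect $\alpha$ by a valuation for which $t$ is small. Choose positive real numbers $\gamma_1,\ldots,\gamma_d$ with $\sum\gamma_i<1$, such that $1,\gamma_1,\ldots,\gamma_d$ are linearly independent over $\QQ$. Let
$$\Gamma=\QQ\oplus\ZZ\gamma_1\oplus\cdots\oplus\ZZ\gamma_d\,,$$
so that the $\gamma_i$ give a basis of the $\FF_2$-vector space $\Gamma/2\Gamma$. Let $\Omega$ be the field of Hahn series in $t$ with coefficients in $\KK_0$ and exponents in $\Gamma$, and let $v:\Omega^*\rightarrow\Gamma$ be its valuation. The series with rational exponents form an algebraically closed subfield, into which we embed $\KK$ over $\KK_0(t)$. There is a homomorphism
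$$\lambda:H^d(\Omega)\rightarrow\textstyle\bigwedge^d(\Gamma/2\Gamma)\simeq\FF_2,\qquad(f_1,\ldots,f_d)\mapsto v(f_1)\wedge\cdots\wedge v(f_d)\,.$$

We will use the following theorem \cite[Theorem 4]{dFKX17}. If a projective morphism from a smooth variety to a smooth curve has rationally connected general fibers, and one fiber is a simple normal crossing divisor, then the dual complex of that fiber is contractible.

\begin{lemma}\label{vanishing}
Let $W$ be a smooth projective rationally connected variety of dimension $d$, and let $\KK(W)\subseteq\Omega$ be an embedding over $\KK$. Then $\lambda(\beta)=0$ for every $\beta\in H^d_\nr(\KK(W)/\KK)$.
\end{lemma}

\begin{proof}
Write $\beta=\sum_\ell(f_{\ell1},\ldots,f_{\ell d})$. The variety $W$ and the functions $f_{\ell j}$ are defined over a finite extension $\KK_0(B)\subseteq\KK$ of $\KK_0(t)$, where $B$ is a smooth projective curve over $\KK_0$. Over this field, $\beta$ has a non-zero residue at only finitely many prime divisors of $W$, and these residues vanish after a finite extension. Enlarging $\KK_0(B)$ and using Section \ref{unram} (i), we may thus assume that $\beta$ is unramified over $\KK_0(B)$. The same then holds over any further finite extension.

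Let $o\in B$ be the center of $v$. We apply semistable reduction \cite[Theorem 7.17]{KoMo98}. After a further finite extension, and after shrinking $B$ around $o$, we obtain a smooth model $\mathcal W$ of dimension $d+1$ over $\KK_0$, projective over $B$, with the following properties. The fiber $D$ over $o$ is reduced. There is a divisor $H$, all of whose components dominate $B$, such that $D+H$ has simple normal crossings and contains the zeros and poles of all the $f_{\ell j}$. Let $\pi$ be a local parameter of $B$ at $o$, and put
$$\xi=\beta\cup(\pi)\in H^{d+1}(\KK_0(\mathcal W))\,.$$

Let $p\in D$ be a closed point, and let $z_1,\ldots,z_r$ be local equations of the components of $D+H$ through $p$. Each $f\in\{f_{\ell j},\pi\}$ is the product of a unit at $p$ and a Laurent monomial in the $z_i$. Let $e(f)\in\FF_2^r$ be its vector of exponents modulo 2. Since $D$ is reduced, $e(\pi)\neq0$. We put $c_p=0$ if $r\leq d$, and
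$$c_p=\sum_\ell\det\big(e(f_{\ell1}),\ldots,e(f_{\ell d}),e(\pi)\big)\in\FF_2\qquad\mbox{if }r=d+1\,.$$
In the latter case $c_p$ is the iterated residue of $\xi$ along the $d+1$ components through $p$, taken in any order.

We claim that $c_p=0$ for all $p$. If $p\in H$, this holds because $\xi$ has zero residue along each component of $H$. Next, let $Z$ be an irreducible component of the intersection of $d$ components of $D$. It is a smooth projective curve. The iterated residue of $\xi$ along these $d$ components is the class in $H^1(\KK_0(Z))$ of a rational function, whose order at any $p\in Z$ is $c_p$ modulo 2. Hence $\sum_{p\in Z}c_p=0$.

The $d$-cells of the dual complex of $D$ correspond to the points where $d+1$ components of $D$ meet, and its $(d-1)$-cells correspond to the curves $Z$. We have just shown that $\sum c_p[p]$ is a $d$-cycle of this complex with coefficients in $\FF_2$. The complex is contractible and has no cells of dimension $d+1$. So the cycle is zero, as claimed.

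Finally, let $p$ be the center of $v$ on $\mathcal W$. It is a closed point of $D$, since $v$ has residue field $\KK_0$. The linear map $\FF_2^r\rightarrow\Gamma/2\Gamma$ sending the $i$-th basis vector to $v(z_i)$ sends $e(f)$ to $v(f)$. As $v(\pi)\in\QQ\subseteq2\Gamma$, this map factors through $V=\FF_2^r/\langle e(\pi)\rangle$. So $\lambda(\beta)$ is the image of
$$\sum_\ell e(f_{\ell1})\wedge\cdots\wedge e(f_{\ell d})\in\textstyle\bigwedge^dV\,.$$
If $r\leq d$, then $\bigwedge^dV=0$. If $r=d+1$, the exterior product with $e(\pi)$ identifies $\bigwedge^dV$ with $\FF_2$ and the above element with $c_p=0$. In both cases $\lambda(\beta)=0$.
\end{proof}

\begin{proposition}\label{minimal}
The variety $Y_d$ is not stably birational to any variety of dimension at most $d$.
\end{proposition}

\begin{proof}
Assume the contrary. After multiplying by a projective space and resolving singularities, we find a smooth projective variety $W$ of dimension exactly $d$, and a finitely generated field $M$ that is purely transcendental over both $L$ and $\KK(W)$. The variety $W$ is unirational, hence rationally connected. By Lemma \ref{alpha} and Section \ref{unram} (ii), some $\beta\in H^d_\nr(\KK(W)/\KK)$ has the same image as $\alpha$ in $H^d(M)$.

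Embed $\KK(u)$ in $\Omega$ by $u_i\mapsto t^{\gamma_i}$. Then $v(g)=1-\sum\gamma_i>0$, so $1-g$ has a square root in $\Omega$. The conic \eqref{eq-conic} becomes rational over $\KK(u,\sqrt{1-g})$, and $\Omega$ has infinite transcendence degree over this field. Hence the embedding extends to $L$, and further to $M$. For this embedding,
$$\lambda(\beta)=\lambda(\alpha)=\gamma_1\wedge\cdots\wedge\gamma_d\neq0\,,$$
in contradiction with Lemma \ref{vanishing}.
\end{proof}

\section{Birational classes of varieties with trivial FML invariant}

Let $r(n)$ be the largest integer $r$ such that every affine variety of dimension $n$ with trivial FML invariant is birational to $W\times\PP^r$ for some $W$. For $n\geq2$, Theorem \ref{liendo} gives $r(n)\geq2$, while Liendo's conjecture predicted $r(n)=n$.

\begin{theorem}\label{optimal}
Assume that $\KK\neq\overline\QQ$. Then
$$r(n)=n\quad\mbox{for }2\leq n\leq4,\qquad\mbox{and}\qquad r(n)=2\quad\mbox{for all }n\geq5\,.$$
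More precisely, for every $n\geq5$ there is a normal affine variety $X$ of dimension $n$ with $\FML(X)=\KK$ which is not stably birational to any variety of dimension less than $n-2$.
\end{theorem}

\begin{proof}
Let $X$ be an affine variety of dimension $n\geq2$ with $\FML(X)=\KK$. By Theorems \ref{liendo} and \ref{afkkz}, $X\bir Y\times\PP^2$ with $Y$ unirational. If $n\leq4$, then $Y$ is rational by the theorems of L\"uroth and Castelnuovo.

For $n\geq5$ we take $d=n-3$. By Theorem \ref{main} and Lemma \ref{connected}, there is a normal affine variety $X\bir Y_d\times\PP^2$ with $\FML(X)=\KK$. It has dimension $n$. By Proposition \ref{minimal}, it is not stably birational to any variety of dimension at most $n-3$. In particular, it is not birational to any $W\times\PP^3$.
\end{proof}

\begin{remark}
The same examples show that $\PP^2$ cannot be replaced by $\PP^1$ in Corollary \ref{flexible}, in any dimension $\dim Y\geq3$. Indeed, by Theorem \ref{liendo} and Proposition \ref{minimal}, no affine model of $Y_d\times\PP^1$ even has trivial ML invariant.
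\end{remark}

\begin{remark}
We do not claim that the varieties $X$ in Theorems \ref{main} and \ref{optimal} are smooth. When $\FML(X)=\KK$, the open orbit in Theorem \ref{afkkz} is a smooth quasi-affine model of $Y\times\PP^2$ which is infinitely transitive in the sense of \cite{BKK13}.
\end{remark}

For $Y\times\PP^2$ to have an affine model with trivial FML invariant, it is necessary that $Y$ be unirational, and it is sufficient that $\Lambda(Y)=\KK$. We have not been able to decide whether the sufficient condition is the exact one, even in the extremal case considered in Section 4.

\begin{question}\label{question}
Let $Y$ be a variety which is not stably birational to a variety of smaller dimension. If $Y\times\PP^2$ is birational to an affine variety with trivial FML invariant, is it true that $\Lambda(Y)=\KK$?
\end{question}

\end{document}
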